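\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\sD}{\mathscr D}
\newcommand{\bK}{\mathbb K}
\newcommand{\bM}{\mathbb M}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\End}{\operatorname{End}^*}
\newcommand{\Dom}{\operatorname{Dom}}
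\newcommand{\re}{\operatorname{Re}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\UKK}{\mathrm{UKK}^{\nabla}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\KKn}{KK_{\mathrm{nuc}}}
\newcommand{\inn}[1]{\langle #1\rangle}

\begin{document}
\title[The unbounded Kasparov category]{The unbounded Kasparov category of operator $*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a category whose objects are operator $*$-algebras and whose morphisms are unbounded Kasparov modules with a weighted Grassmann connection. Composition is given by an explicit formula, which is always defined and is associative at the level of cycles. For completely compactly embedded operator $*$-algebras in separable unital nuclear $C^*$-algebras, we prove that the homotopy category is Kasparov's $KK$-category. In particular, every $KK$-class has a single representative whose product with all spectral triples over a prescribed operator $*$-algebra is given by the formula. We also determine the exact range of this phenomenon: a $KK$-class has a differentiable representative for all such operator $*$-algebras if and only if it comes from Skandalis's nuclear $KK$-theory.
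\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Kasparov's bivariant $K$-theory organizes separable $C^*$-algebras into a category, \cite{Kas2}. The morphisms that occur in geometry are given by unbounded operators, and Baaj and Julg showed that every morphism has this form, \cite{BJ}. The composition, on the other hand, is defined by an existence theorem for bounded operators. Following Connes's treatment of finitely generated projective modules, \cite{Con}, Mesland proposed to equip unbounded cycles with connections and to compose them by the formula
\begin{equation}\label{eq:mes}
(X,S,\nabla)\times(Y,T)=(X\ot_BY,\;S\ot1+1\ot_\nabla T).
\end{equation}
Under suitable smoothness conditions he obtained a category with a functor to $KK$, \cite{Mes}.

Much is now known about conditions under which \eqref{eq:mes} computes the Kasparov product, see \cite{KL2,BMS,MR,LM,vdD}, which build on Kucerovsky's criterion \cite{Kuc}. A connection refers to a differentiable structure on $B$, and such a structure is modelled by a dense \emph{operator $*$-algebra} $\B\subseteq B$. Blecher, Kaad and Mesland introduced \emph{operator $*$-correspondences} as a common framework for the bimodules that appear in these constructions, \cite{BKM}.

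Less is known about how much of the category $KK$ can be reached in this way. The individual groups $KK(A,B)$ have been described in terms of unbounded cycles, \cite{Ka3,DM,DGM}, but these descriptions do not come with a product of cycles. Ivankov studied abstract smooth structures with a view towards Mesland's product, \cite{Iva}, and Kaad constructed an action of compact operator $*$-correspondences on twisted cycles, \cite{Ka1,Ka2}. The strongest existence result that we know of is due to Mesland and Rennie: any two composable $KK$-classes have representatives to which \eqref{eq:mes} applies, \cite{MR}. There the operator $T$, and with it the differentiable structure on $B$, is constructed from the pair of classes. Their theorem therefore does not apply to a prescribed geometry, and it does not provide a category.

In the present paper we fix the differentiable structures in advance. Our cycles are unbounded Kasparov modules $(X,S)$ with a frame $(x_i)$ and positive scalar weights $(w_i)$, subject to a commutator condition. With $\gamma$ the grading of $X$, the product is
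\begin{equation}\label{eq:ours}
\big(X,S,(x_i,w_i)\big)\times\big(Y,T,(y_j,v_j)\big)
=\Big(X\ot_BY,\;S\ot1+\gamma\sum_iw_i\,|x_i\rangle T\langle x_i|,\;(x_i\ot y_j,w_iv_j)\Big).
\end{equation}
When all weights equal $1$ this is \eqref{eq:mes} for the Grassmann connection. In general the weights rescale the horizontal directions, as in a warped product. The weighted sum is the operator used by Kaad in \cite{Ka1}. We require the weights to commute with the left action, and for this reason no twisted commutators appear.

Write $\UKK(\A,\B)$ for the homotopy classes of cycles. Our main result, Theorem \ref{t:main}, says that the bounded transform is an isomorphism
\[
\UKK(\A,\B)\cong KK(A,B),
\]
which takes \eqref{eq:ours} to the Kasparov product, whenever $A$ or $B$ is nuclear and the inclusion $\A\to A$ satisfies a matrix version of the Arzel\`a--Ascoli theorem. No condition is imposed on $\B$, and the universal coefficient theorem is not used. Hence the $KK$-category of separable nuclear $C^*$-algebras is equivalent to the homotopy category of unbounded cycles with connection.

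Both the weights and the nuclearity are forced. Without weights the theorem fails for our cycles already for commutative algebras (Proposition \ref{p:weights}). For arbitrary $A$ and $B$ there are differentiable structures for which $\UKK(\A,\B)$ is Skandalis's group $\KKn(A,B)$, and for which no operator $*$-correspondence of any kind can carry a non-nuclear class (Theorem \ref{t:nuc}). The algebras whose identity class can be realized between any two such structures are thus exactly the $K$-nuclear ones.

We also obtain the unweighted formula \eqref{eq:mes} for a prescribed $T$, with $S$ independent of $T$, if the connection may contain compact functions of $T$ (Theorem \ref{t:unweighted}). We do not know whether this can be done with connections that take values in Connes's one-forms.

\subsection*{Structure of the paper}
Section 1 introduces differentiable structures. In Section 2 we define cycles and prove that they form a category. The analysis of the sum of two operators follows the pattern of \cite{KL1,Kuc,LM}. We give the proofs because our hypothesis only involves bounded test operators.

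In Section 3 we pass to bounded operators by a version of the Baaj--Julg lifting procedure. The central step is in Section 4, where an arbitrary Kasparov operator is made differentiable. We encode it by a path of projections, as in the localization picture of $KK$-theory \cite{DWW,WY}. We then run through this path so slowly that the weights absorb all derivatives. Kasparov's absorption theorem supplies the underlying correspondence; for an earlier use of absorption in constructing products see \cite{Gre}.

Section 5 contains the two obstructions.

\section{Differentiable structures}

\subsection{Definitions}
The letters $A,B,C$ denote separable, unital, trivially graded $C^*$-algebras. We write $\End(X)$ and $\bK(X)$ for the adjointable and the compact operators on a Hilbert $C^*$-module, and $\equiv$ for equality modulo compact operators. Commutators are ungraded, and $\{x,y\}=xy+yx$. The letter $c$ denotes a constant that may change from line to line.

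Recall from \cite{Mes,KL2,BKM} that an \emph{operator $*$-algebra} is an operator space and a $*$-algebra such that $\|xy\|\le\|x\|\|y\|$ and $\|x^*\|=\|x\|$ for all square matrices $x,y$ of equal size.

\begin{dfn}
A \emph{differentiable structure} on $A$ is a dense unital $*$-subalgebra $\A\subseteq A$ with matrix norms that make it an operator $*$-algebra and make the inclusion completely bounded. It is \emph{compact} when the inclusion is completely compact. This means that for every $\ep>0$ there is a finite dimensional subspace $V\subseteq A$ such that $\A\to A/V$ has cb-norm less than $\ep$.
\end{dfn}

Compactness will only be used through the next lemma.

\begin{lemma}\label{l:compact}
Let $\A$ be compact and let $\phi_k$ be linear maps from $A$ to a $C^*$-algebra, with $\sup_k\|\phi_k\|_\cb<\infty$ and $\phi_k(a)\to0$ for all $a\in A$. Then $\|\phi_k|_\A\|_\cb\to0$.
\end{lemma}
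\begin{proof}
Given $\ep$, choose $V$ as above. A contraction in $M_n(\A)$ is the sum of an element of $M_n(V)$ of norm at most $c+\ep$ and an element of $M_n(A)$ of norm at most $\ep$. Moreover $\|\phi_k|_V\|_\cb\le\dim(V)\,\|\phi_k|_V\|\to0$.
\end{proof}

For a countable set $I$, let $\bM_I(\B)$ consist of the $I\times I$ matrices over $\B$ whose finite submatrices are uniformly bounded, and whose rows and columns are norm limits of their finite truncations. The supremum over finite submatrices makes this an operator space. A completely bounded map $\B\to\End(Y)$, applied entrywise, gives a map $\bM_I(\B)\to\End(\ell^2(I,Y))$ with the same cb-norm. Likewise a completely bounded map $\B\to\bM_J(\cC)$ gives a completely bounded map $\bM_I(\B)\to\bM_{I\times J}(\cC)$.

\subsection{Examples}

\begin{example}[Spectral triples]
The minimal and the maximal domain of the derivation defined by a unital spectral triple are differentiable structures, see \cite{BKM}. The same holds for unbounded Kasparov modules.
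\end{example}

\begin{example}[Metric spaces and ergodic actions]\label{ex:lip}
Let $(M,d)$ be a compact metric space. Equip $\operatorname{Lip}(M,d)$ with the supremum of the matrix norms defined by the homomorphisms
\[
f\mapsto\begin{pmatrix}f(x)&0\\ \big(f(x)-f(y)\big)/d(x,y)&f(y)\end{pmatrix},\qquad x\ne y.
\]
This structure is compact. Indeed, for a partition of unity $(\phi_j)$ subordinate to $\ep$-balls with centres $x_j$, the map $f\mapsto\sum_jf(x_j)\phi_j$ is within $\ep$ of the inclusion in cb-norm. The same applies to $C^1(M)$ for a closed manifold $M$.

The $C^1$-elements for an ergodic action of a compact connected Lie group also form a compact structure. Here one averages against a positive representative function concentrated near the identity, as in \cite{Rie}; this map has finite rank by \cite{HLS}. This covers the noncommutative tori.
\end{example}

\begin{example}[Free structures]\label{ex:free}
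Let $\mathcal F$ be the completion of the free unital algebra on selfadjoint symbols $\mathbf z_1,\mathbf z_2,\ldots$ in the matrix norms $\sup\|f(T_1,T_2,\ldots)\|$, where the $T_j$ run over all Hilbert space contractions. It is an operator $*$-algebra because $f^*(T_1,T_2,\ldots)=f(T_1^*,T_2^*,\ldots)^*$.

Fix a dense sequence $(a_j)$ in the selfadjoint unit ball of $A$, and numbers $2\le\kappa_1\le\kappa_2\le\cdots$ tending to infinity. Let $\A_\kappa\subseteq A$ be the image of $\mathcal F$ under $\mathbf z_j\mapsto a_j/\kappa_j$, with the quotient matrix norms. This is a differentiable structure with $\|a_j\|_{\A_\kappa}\le\kappa_j$.

It is compact. To see this, let $f\in M_n(\mathcal F)$ be a contraction. Multiply the variables of index $j>m$ by a complex parameter of modulus at most $\kappa_{m+1}$. The Schwarz lemma then shows that setting these variables to zero changes the image of $f$ by at most $2/\kappa_{m+1}$. By Cauchy's estimates on the disc of radius $2$, discarding in addition the words of length greater than $m$ changes it by at most $2^{-m}$. Only finitely many words remain. In particular, every $A$ admits a compact differentiable structure.
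\end{example}

\section{Cycles and their products}

\subsection{Definitions}
Fix differentiable structures $\A\subseteq A$ and $\B\subseteq B$.

A \emph{representation} of $B$ is a Hilbert $C^*$-module $Y$, over any $C^*$-algebra, with a unital action of $B$ by adjointable operators. A selfadjoint regular operator $T$ on $Y$ is \emph{Lipschitz} over $\B$ when $\B$ preserves $\Dom(T)$ and $\delta_T:b\mapsto[T,b]$ is a completely bounded map $\B\to\End(Y)$. For Lipschitz $T$, and also for arbitrary $T\in\End(Y)$, we put
\[
L(T):=\|\delta_T:\B\to\End(Y)\|_\cb .
\]
An \emph{unbounded Kasparov module over $\B$} is a countably generated graded representation with an odd Lipschitz operator that has compact resolvent. Its coefficient algebra may be any graded $\sigma$-unital $C^*$-algebra, so odd spectral triples are included. By a \emph{correspondence} we mean a countably generated graded Hilbert $B$-module $X$ with a unital even action of $A$. Its grading operator is denoted by $\gamma$.

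\begin{dfn}\label{d:frame}
A \emph{weighted frame} for a correspondence $X$ is a countable family $(x_i,w_i)_{i\in I}$ of homogeneous vectors and numbers $0<w_i\le1$ such that
\begin{enumerate}
\item $\sum_i|x_i\rangle\langle x_i|=1$ strictly;
\item $w_i\inn{x_i,ax_j}=w_j\inn{x_i,ax_j}$ for all $a\in A$ and $i,j\in I$;
\item $a\mapsto\big(w_i\inn{x_i,ax_j}\big)_{i,j}$ is a completely bounded map $\A\to\bM_I(\B)$.
\end{enumerate}
We then say that $X$ is \emph{framed}.
\end{dfn}

We use the frame to identify $X$ with $p\,\ell^2(I,B)$, where $p=(\inn{x_i,x_j})$, and we extend operators on $X$ by zero. Thus $X\ot_BY=p\,\ell^2(I,Y)$. For bounded $x$ we write $x$ in place of $x\ot1$. The diagonal operator $w=(w_i)$ commutes with $A$, and $\Delta:=wp$ has dense range in $X$. We let $q_n$ be the diagonal projections associated with an increasing sequence of finite sets exhausting $I$. They form an approximate unit for $\bK(\ell^2(I,B))$.

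For a bounded or Lipschitz operator $T$ on a representation $Y$, let $\tau=w\ot T$ be the direct sum of the operators $w_iT$. We define
\[
\Phi(T):=p\,\tau\,p=\sum_iw_i\,|x_i\rangle T\langle x_i|\qquad\text{on }\Dom(\tau)\cap(X\ot_BY).
\]

\begin{lemma}\label{l:phi}
Each $a\in\A$ preserves $\Dom(\tau)$, and $[\tau,a]=\delta_T(wa)$. In particular $\|[\tau,p]\|\le cL(T)$. If $T$ is Lipschitz over $\B$, then $\Phi(T)$ is Lipschitz over $\A$. In all cases $L(\Phi(T))\le cL(T)$, with $c$ depending only on the frame.
\end{lemma}
\begin{proof}
The commutator identity holds on finitely supported sequences in $\Dom(T)$, and these form a core. For Lipschitz $T$, the bounded perturbation $\tau-[[\tau,p],p]$ is selfadjoint and regular, commutes with $p$, and restricts to $\Phi(T)$. Finally $[\Phi(T),a]=p\,\delta_T(wa)\,p$.
\end{proof}

\begin{remark}
The operator $\Phi(T)$ is induced by $\nabla(\xi)=\sum_iw_ix_i\ot\delta_T(\inn{x_i,\xi})$, which satisfies the Leibniz rule $\nabla(\xi b)=\nabla(\xi)b+\Delta\xi\ot\delta_T(b)$. A weighted frame also defines an operator $*$-correspondence in the sense of \cite{BKM}. It is the image in $X$ of the Haagerup tensor product $\A\ot_h\ell^2(I)_{\mathrm{col}}\ot_h\B$ under $a\ot e_i\ot b\mapsto w_i^{1/2}ax_ib$, with a multiple of the quotient norms. Condition (3) gives the Cauchy--Schwarz inequality.
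\end{remark}

\begin{dfn}\label{d:cycle}
A \emph{cycle} from $\A$ to $\B$ is a framed correspondence $X$ with an operator $S$ such that $(X,S)$ is an unbounded Kasparov module over $\A$ and the following holds. There are $K\in\End(X)$ and $c\ge0$ such that, for every representation $Y$ of $B$ and every $T\in\End(Y)$, the operator $\Phi(T)$ preserves $\Dom(S\ot1)$ and
\begin{equation}\label{eq:trans}
[\Phi(T),S\ot1]=K\Phi(T)+Z_T\qquad\text{with}\quad\|Z_T\|\le cL(T).
\end{equation}
An \emph{isomorphism} is a unitary equivalence that matches the weighted frames, up to reindexing and the omission of zero vectors.
\end{dfn}

For $w=1$, condition \eqref{eq:trans} is a form of the boundedness of $[\nabla,S]$ required in \cite{Mes}. In general $K$ is determined by $[\Delta,S]=K\Delta$. The operator $Z_T$ is adjointable, as one sees by applying \eqref{eq:trans} to $T^*$.

\begin{dfn}\label{d:family}
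A \emph{family} of cycles is defined by the following changes to Definitions \ref{d:frame} and \ref{d:cycle}. The pair $\B\subseteq B$ is replaced by $C([0,1],\B)\subseteq C([0,1],B)$. The weights are continuous functions $[0,1]\to(0,1]$. Only operators $T$ that commute with $C[0,1]$ are considered.

\emph{Homotopy} is the equivalence relation generated by isomorphism and by identifying the fibres of a family at $0$ and $1$. We denote the set of homotopy classes by $\UKK(\A,\B)$.
\end{dfn}

If $T$ commutes with $C[0,1]$, then $L(T)$ is the same whether it is computed on $\B$ or on $C([0,1],\B)$, since $C[0,1]$ is nuclear. In a family, $C[0,1]$ therefore simply plays the role of the scalars. The constructions of cycles and operators below apply to families with the same proofs, and they commute with passing to fibres.

\subsection{Examples}

\begin{example}[Projective modules]
Let $\pi:A\to M_n(B)$ be a $*$-homomorphism that restricts to a completely bounded map $\A\to M_n(\B)$, and put $p=\pi(1)$. Then $pB^n$ is a cycle, with $S=0$, the columns of $p$ as frame, and weights $1$. Here $\Phi(T)=pTp$ is the operator of \cite{Con}. The identity map gives the \emph{identity cycle}.
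\end{example}

\begin{example}[Spectral triples]
An even spectral triple $(H,S_0)$ over $\A$ is a cycle from $\A$ to $\cc$, with a homogeneous orthonormal basis as frame and weights $1$. More generally, $(H\ot B,S_0\ot1+V)$ is a cycle from $\A$ to $\B$ for every odd selfadjoint $V\in\bM_I(\B)$.
\end{example}

\begin{example}[Unbounded geometry]
Let $p_n$ be even projections and $S_n=p_nS_np_n$ odd selfadjoint elements in graded matrix algebras over $\B$, with $\|p_n(S_n+i)^{-1}\|\to0$. Their derivatives may grow arbitrarily fast. The direct sum is nevertheless a cycle from $\cc$ to $\B$, with weight $(1+\|p_n\|_\B+\|S_n\|_\B)^{-1}$ on the $n$th summand.
\end{example}

\subsection{The product of a cycle and an unbounded Kasparov module}
As in \cite{LM}, we form bounded transforms with $\chi(x)=\frac2\pi\arctan(x)$. For a selfadjoint regular operator $s$ and $r>0$ we have the strictly convergent principal value
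\begin{equation}\label{eq:chi}
\chi(s/r)=\frac1\pi\int_{|\lambda|\ge r}(s+i\lambda)^{-1}\,d\lambda .
\end{equation}

\begin{lemma}\label{l:pos}
Let $y$ be bounded and selfadjoint, with $2\re\inn{s\eta,y\eta}\ge-c\inn{\eta,\eta}$ for $\eta\in\Dom(s)$. Then $\{y,\chi(s/r)\}\ge-c/r$.
\end{lemma}
\begin{proof}
For $\eta=(s+i\lambda)^{-1}\xi$ we have $2\re\inn{\xi,y\eta}=2\re\inn{s\eta,y\eta}\ge-c\lambda^{-2}\inn{\xi,\xi}$. Now integrate.
\end{proof}

For the rest of this subsection, fix a cycle $(X,S)$ and a Lipschitz operator $T$ on a representation $Y$. Put
\[
s=S\ot1,\qquad t=\gamma\Phi(T),\qquad D=s+t\quad\text{on }\Dom(s)\cap\Dom(t).
\]

\begin{prop}\label{p:sum}
The operator $D$ is selfadjoint, regular and Lipschitz over $\A$, with $L(D)\le L(S)+cL(T)$. For $\xi\in\Dom(D)$ we have
\begin{align}
\pm2\re\inn{s\xi,t\xi}&\le c\,\inn{\xi,(1+t^2)^{1/2}\xi},\label{eq:form}\\
\inn{s\xi,s\xi}+\tfrac12\inn{t\xi,t\xi}&\le\inn{D\xi,D\xi}+c\,\inn{\xi,\xi}.\label{eq:apriori}
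\end{align}
The constants depend only on the cycle and on an upper bound for $L(T)$.
\end{prop}
\begin{proof}
Put $g_k=(1+T^2/k^2)^{-1}$, $T_k=Tg_k$ and $t_k=\gamma\Phi(T_k)$. Both $g_k$ and $T_k$ are linear combinations of $(T\pm ik)^{-1}$, and the resolvent identity gives $L(g_k),L(T_k)\le L(T)$. We have $t_k\xi\to t\xi$ for $\xi\in\Dom(t)$. Hence $f(t_k)\to f(t)$ strictly for all bounded continuous $f$.

By \eqref{eq:trans}, the operator $\{s,t_k\}=\gamma K\gamma t_k+\gamma Z_{T_k}$ is bounded and selfadjoint, and
\begin{equation}\label{eq:anti}
\{s,t_k\}^2\le c^2(1+t_k^2).
\end{equation}
The square root is operator monotone, so \eqref{eq:form} holds for $t_k$ on $\Dom(s)$. Write $(1+t_k^2)^{1/2}=f(t_k)(t_k+i)$ with $f$ bounded and let $k\to\infty$ to obtain \eqref{eq:form} for $t$. Since $c(1+x^2)^{1/2}-x^2/2$ is bounded above, \eqref{eq:apriori} follows, both for $t$ and uniformly for the $t_k$. In particular $D$ is closed.

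The operator $\Phi(g_k)$ maps $\Dom(s)$ into $\Dom(D)$, continuously for the graph inner products. Moreover $\Phi(g_k)\to\Delta$ strictly, so $D$ is densely defined. By the local-global principle \cite{Pie,KL1}, it now suffices to show that the closure $D^\omega$ of the localization of $D$ at any state $\omega$ of the coefficient algebra is selfadjoint. In the next two paragraphs $s,t,t_k$ denote the localized operators.

We first show that $\Dom(s)\cap\Dom(t)\subseteq\Dom(D^\omega)$. For $\xi$ in the intersection, the vectors $\Phi(g_k)\xi$ lie in $\Dom(D^\omega)$ and converge to $\Delta\xi$. Their images under $s$ are bounded by \eqref{eq:trans}. Their images under $t$ are bounded because $w\ot g_k$ commutes with $\tau$ and $[\tau,p]$ is bounded. The graph of $D^\omega$ is weakly closed, so $\Delta\xi\in\Dom(D^\omega)$. Next, $(\Delta+\ep)^{-1}$ commutes with $t$ and preserves $\Dom(s)$, and
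\[
[\Delta(\Delta+\ep)^{-1},s]=\ep(\Delta+\ep)^{-1}K\Delta(\Delta+\ep)^{-1}
\]
has norm at most $\|K\|$. Hence the vectors $\Delta(\Delta+\ep)^{-1}\xi$ lie in $\Dom(D^\omega)$, are bounded in graph norm, and converge to $\xi$ as $\ep\to0$. This proves the inclusion.

Now let $\eta$ be any vector and put $\xi_k=(s+t_k\pm i)^{-1}\eta$. By \eqref{eq:apriori}, the vectors $\xi_k$, $s\xi_k$ and $t_k\xi_k$ converge weakly along a subsequence. Testing against $\Dom(s)$ and $\Dom(t)$ shows that the limits are $\xi$, $s\xi$ and $t\xi$ for some $\xi\in\Dom(s)\cap\Dom(t)$. Thus $(D^\omega\pm i)\xi=\eta$, and $D^\omega$ is selfadjoint.

The assertion on commutators follows from Lemma \ref{l:phi}.
\end{proof}

\begin{prop}\label{p:prod}
If $(Y,T)$ is an unbounded Kasparov module over $\B$, then $(X\ot_BY,D)$ is an unbounded Kasparov module over $\A$. It represents the Kasparov product of $(X,S)$ and $(Y,T)$.
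\end{prop}
\begin{proof}
By \eqref{eq:apriori} and Lemma \ref{l:phi}, the maps $(s+i)(D+i)^{-1}$ and $(\tau+i)(D+i)^{-1}$ are bounded. Since $\|(1-q_n)(s+i)^{-1}\|\to0$, we get $q_n(D+i)^{-1}\to(D+i)^{-1}$ in norm. Since $q_n(\tau+i)^{-1}$ is compact, we get $\|(1-h)q_n(D+i)^{-1}\|\to0$ as $h$ runs through an approximate unit of the compact operators. So $(D+i)^{-1}$ is compact.

It remains to verify the connection condition and the positivity condition of Connes and Skandalis, \cite[Appendix A]{CS}.

\emph{The connection condition.} Let $|\lambda|\ge1$. By \eqref{eq:anti}, the operator
\[
(t_k+i\lambda)^{-1}s+s(t_k-i\lambda)^{-1}=(t_k+i\lambda)^{-1}\{s,t_k\}(t_k-i\lambda)^{-1}
\]
has norm at most $c/|\lambda|$. In the limit we obtain $\|(s+i)^{-1}(t+i\lambda)^{-1}s\xi\|\le c\|\xi\|/|\lambda|$ for $\xi\in\Dom(s)$. We apply the resolvent identity to $D$ and $t$, and then to $t$ and $\gamma\tau$, where we use that $[\tau,p]$ is bounded. This gives
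\[
\big\|(s+i)^{-1}\big((D+i\lambda)^{-1}-(\gamma\tau+i\lambda)^{-1}\big)\big\|\le c\lambda^{-2}.
\]
The operator on the left is compact, so \eqref{eq:chi} shows that $(s+i)^{-1}(\chi(D)-\gamma\chi(\tau))$ is compact. The range of $(S-i)^{-1}$ is dense. The operators $\chi(w_iT)-\chi(T)$ and $[\chi(T),b]$ are compact. Therefore
\[
\langle\xi|\chi(D)\equiv\langle\gamma\xi|\chi(\tau)\equiv\chi(T)\langle\gamma\xi|\qquad\text{for all }\xi\in X,
\]
which is the connection condition.

\emph{The positivity condition.} The inequalities \eqref{eq:form} and \eqref{eq:apriori}, together with operator monotonicity of the square root in each localization, give
\[
2\re\inn{D\xi,s\xi}\ge-c\inn{\xi,(1+D^2)^{1/2}\xi},\qquad\xi\in\Dom(D).
\]
Take $\eta\in\Dom(s)$ and $\xi=(D+i\lambda)^{-1}\eta$. The left hand side is then $2\re\inn{s\eta,\xi}$. We integrate by \eqref{eq:chi}. Since $(1+x^2)^{1/2}\chi(x)/x$ is bounded, we find $2\re\inn{s\eta,\chi(D)\eta}\ge-c\inn{\eta,\eta}$. Lemma \ref{l:pos} gives $\{\chi(D),\chi(s/r)\}\ge-c/r$.

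The operator $\chi(S/r)-\chi(S)\in\bK(X)$ is odd. By the connection condition it anticommutes with $\chi(D)$ modulo compact operators. Letting $r\to\infty$, we conclude that $\{\chi(D),\chi(s)\}$ is positive modulo compact operators.
\end{proof}

\subsection{The category of cycles}

\begin{thm}\label{t:cat}
The product \eqref{eq:ours} of a cycle from $\A$ to $\B$ and a cycle from $\B$ to $\cC$ is a cycle from $\A$ to $\cC$. It is associative and unital up to the canonical isomorphisms of tensor products, and it respects homotopy. Thus the sets $\UKK(\A,\B)$ are the morphism sets of a category, and the bounded transform is a functor from this category to $KK$.
\end{thm}
\begin{proof}
Let $\Psi$, $K'$ and $Z'$ be the analogues of $\Phi$, $K$ and $Z$ for the second cycle $(Y,T)$. The identity
\[
w_iv_j\inn{x_i\ot y_j,ax_k\ot y_l}=v_j\big\langle y_j,\;w_i\inn{x_i,ax_k}\,y_l\big\rangle
\]
shows that $(x_i\ot y_j,w_iv_j)$ is a weighted frame. The associated operation on operators is $\Phi\circ\Psi$. By Proposition \ref{p:prod}, only \eqref{eq:trans} remains to be checked.

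Let $W$ be a representation of $C$ and $U\in\End(W)$. On $Y\ot_CW$ consider the Lipschitz operator $T'=T\ot1$ and the bounded operator $U'=\Psi(U)$. We have $L(U')\le cL(U)$ by Lemma \ref{l:phi}. Moreover $D\ot1=S\ot1+\gamma\Phi(T')$ on the intersection of the domains. Indeed, the right hand side is selfadjoint by Proposition \ref{p:sum}, and it agrees with $D\ot1$ on a core for the latter.

Put $\upsilon=w\ot U'$, $\tau=w\ot T'$ and $p^\perp=1-p$. By \eqref{eq:trans} for $Y$, the operator $\upsilon$ preserves $\Dom(\tau)$, and $[\upsilon,\tau]=w^2\ot(K'U'+Z'_U)$. Hence $\Phi(U')$ preserves $\Dom(\Phi(T'))$, and
\begin{align*}
[\Phi(U'),\Phi(T')]={}&\Phi(K')\Phi(U')+p(w\ot K')p^\perp\upsilon p+p(w^2\ot Z'_U)p\\
&-p\upsilon p^\perp\tau p+p\tau p^\perp\upsilon p .
\end{align*}
The commutator $[\tau,p]$ is bounded independently of $W$, and $\|[\upsilon,p]\|\le cL(U)$. So the last four terms have norm at most $cL(U)$. Together with \eqref{eq:trans} for $X$ and $U'$, this proves \eqref{eq:trans} for $D$, with $K+\gamma\Phi(K')$ in place of $K$.

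Now let $(W,U)$ be a third cycle and let $\gamma'$ be the grading of $Y$. The two iterated products have the same frame. Their operators are
\[
\big(S\ot1+\gamma\Phi(T')\big)+\gamma\gamma'\Phi(\Psi(U))\qquad\text{and}\qquad S\ot1+\gamma\Phi\big(T'+\gamma'\Psi(U)\big).
\]
The first is defined on the intersection of three domains, and the second extends it. Both are selfadjoint, so they agree. The identity cycles are clearly units. The same construction composes two families over $C[0,1]$, and hence the product respects homotopy. Functoriality is Proposition \ref{p:prod}.
\end{proof}

\section{The bounded picture}

The following will be in force in this section and the next.

\begin{assu}
The differentiable structure $\A$ is compact.
\end{assu}

\subsection{Definitions}
Let $X$ be a framed correspondence. A \emph{test} is a bounded adjointable operator $T$ with $L(T)\le1$ on some representation $Y$ of $B$. Suppose that we are given an operator $y_T\in\End(\ell^2(I,Y))$ for each test. We call $(y_T)$ \emph{tight} when
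\[
\sup_T\|y_T\|<\infty\qquad\text{and}\qquad\lim_n\,\sup_T\|y_T-q_ny_Tq_n\|=0 .
\]
Tightness is preserved by uniform limits and by multiplication with elements of $\End(\ell^2(I,B))$. If $h,h'\in\bK(\ell^2(I,B))$, then $(hy_Th')$ is tight for all uniformly bounded $(y_T)$. Moreover $(h\,\delta_T(m))$ and $(\delta_T(m)h)$ are tight for $m\in\bM_I(\B)$, because the rows and columns of $m$ converge.

\begin{dfn}
We let $\sD(X)$ consist of those $x\in\End(X)$ such that, for $y=x$ and for $y=x^*$, there is $y'\in y+\bK(X)$ for which
\[
\partial_T(y):=\Phi(T)y-y'\Phi(T)
\]
is tight. We put $N(x):=\max_{y=x,x^*}\big(\|y'-y\|+\sup_T\|\partial_T(y)\|\big)$.
\end{dfn}

All scalars are tests. Hence $y'\Delta=\Delta y$, and $y'$ is unique. We have
\begin{equation}\label{eq:leibniz}
(xy)'=x'y',\qquad\partial_T(xy)=\partial_T(x)y+x'\partial_T(y).
\end{equation}
It follows that $N(xy)\le N(x)\|y\|+\|x\|N(y)+N(x)N(y)$. So $\sD(X)$ is a Banach $*$-algebra in the norm $\|x\|+N(x)$, and $N(e^x)\le e^{\|x\|}(e^{N(x)}-1)$.

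\begin{dfn}
A \emph{framed module} is a framed correspondence $X$ with an odd selfadjoint $F\in\End(X)$ such that $F^2\equiv1$ and $[F,a]\equiv0$ for all $a\in A$. It is \emph{differentiable} when $F\in\sD(X)$. With families as in Definition \ref{d:family}, we let $\Fr(\A,\B)$ denote the homotopy classes of framed modules. We let $\Fr^\nabla(\A,\B)$ denote the classes of differentiable framed modules under differentiable homotopies.
\end{dfn}

A continuous path in the Banach algebra $\sD(X)$ defines an element of $\sD(C([0,1],X))$, because the tests for a family commute with $C[0,1]$.

\begin{lemma}\label{l:finite}
If $h$ is a finite matrix over $\B$, then $php\in\sD(X)$. If $h$ is a finite scalar diagonal matrix, then $N(php)\le c\|[h,p]\|$.
\end{lemma}
\begin{proof}
Put $h'=whw^{-1}$. Then $\tau h-h'\tau=\delta_T(wh)$, and hence
\[
\Phi(T)php-ph'p\,\Phi(T)=p\,\delta_T(wh)\,p-p\tau p^\perp hp+ph'p^\perp\tau p .
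\]
This is tight because $[\tau,p]=\delta_T(wp)$. In the scalar diagonal case $h'=h$ and the first term vanishes.
\end{proof}

Let $(X,F)$ be a framed module. A \emph{cutoff sequence} is a sequence of finitely supported functions $\hat u_k:I\to[0,1]$, viewed as diagonal operators, such that for each $i$ we have $\hat u_k(i)=1$ for large $k$. We write
\[
u_k=p\hat u_kp\in\bK(X),\qquad F_k=\tfrac12\{1-u_k,F\}.
\]

\begin{lemma}\label{l:cutoff}
There is a cutoff sequence for which
\begin{equation}\label{eq:cutoff}
\|[\hat u_k,p]\|+\|[\hat u_k,F]\|+\|(F^2-1)(1-u_k)\|+L(F_k)\longrightarrow0,
\end{equation}
where $L$ refers to $\A$. If $F\in\sD(X)$, then $N(F_k)\to0$ for every such sequence.
\end{lemma}
\begin{proof}
Choose $\hat u_k$ in the convex hull of $\{q_n:n\ge k\}$ so that it asymptotically commutes with $F$ and $A$, \cite[Theorem 1]{Arv}. The first three terms tend to zero. Since $[F,a]$ is compact, we also have $[F_k,a]\to0$ for all $a\in A$. Lemma \ref{l:compact} then gives $L(F_k)\to0$.

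For the last assertion we use \eqref{eq:leibniz}. We have $u_k'=u_k$ and $N(u_k)\to0$ by Lemma \ref{l:finite}. The products of $1-u_k$ with $F'-F$ and with $\partial_T(F)$, on either side, tend to zero uniformly in $T$.
\end{proof}

\subsection{Lifting to unbounded cycles}
Let $(X,F)$ be differentiable. We call a cutoff sequence \emph{admissible} when $N(F_k)$ and the quantities in \eqref{eq:cutoff} are summable. Admissible sequences exist, by passing to subsequences. We use them in a version of the construction of \cite{BJ}.

\begin{lemma}\label{l:lift}
For an admissible sequence, the operator $S_F:=\sum_kF_k$, defined wherever the series converges, makes $X$ a cycle. Its homotopy class does not depend on the sequence, and $\chi(S_F)$ is operator homotopic to $F$.
\end{lemma}
\begin{proof}
The diagonal operator $\sum_k(1-\hat u_k)$ has compact resolvent. The operators $p$ and $F$ preserve its domain and have bounded commutators with it. Its compression $\Lambda$ to $X$ is therefore positive, selfadjoint and regular with compact resolvent. The operators $[\Lambda,F]$ and $(F^2-1)\Lambda$ are bounded.

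On $\Dom(\Lambda)$ the series converges to the symmetric operator $S=F\Lambda+\frac12[\Lambda,F]$. We have $F\Lambda F\Lambda=\Lambda^2+\big((F^2-1)\Lambda+F[\Lambda,F]\big)\Lambda$, and hence
\[
(S+i\mu)(F\Lambda-i\mu)(\Lambda^2+\mu^2)^{-1}=1+O(1/|\mu|).
\]
So $S+i\mu$ is surjective for large real $|\mu|$, and $S$ is selfadjoint and regular with compact resolvent. A vector on which the series converges lies in $\Dom(S^*)$. Thus $S=S_F$, and the same argument applies after tensoring with a representation.

Consequently, a bounded operator $y$ with $\sum_k\|[y,F_k]\|<\infty$ preserves the domain, and its commutator with $S$ is computed termwise. For $y=a\in\A$ this shows that $S$ is Lipschitz. For $y=\Phi(T)$ it gives \eqref{eq:trans}, with $K=\sum_k(F_k'-F_k)$ and $Z_T=\sum_k\partial_T(F_k)$.

Given two admissible sequences, the same argument applies to $\sum_k\big((1-z)F_k+z\tilde F_k\big)$ on $C([0,1],X)$ and gives a homotopy. Finally, $FS-\Lambda$ is bounded. So Lemma \ref{l:pos} shows that $\{F,\chi(S)\}$ is positive modulo compact operators. This implies operator homotopy, \cite[Proposition 17.2.7]{Bla}.
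\end{proof}

\begin{prop}\label{p:lift}
The assignment $F\mapsto S_F$ defines a surjection $\Fr^\nabla(\A,\B)\to\UKK(\A,\B)$.
\end{prop}
\begin{proof}
The map is well defined by Lemma \ref{l:lift}, applied to families. Let $(X,S)$ be a cycle, choose $r>2\|K\|$ and put $F=\chi(S/r)$. For $|\lambda|\ge r$, the compact operators $R_\lambda=(S+i\lambda)^{-1}$ and $R'_\lambda=(S+K+i\lambda)^{-1}$ satisfy
\[
R_\lambda'-R_\lambda=-R'_\lambda KR_\lambda,\qquad\Phi(T)R_\lambda-R'_\lambda\Phi(T)=-R'_\lambda Z_TR_\lambda .
\]
Both expressions are $O(\lambda^{-2})$ uniformly over tests, and the second is tight. By \eqref{eq:chi}, $F\in\sD(X)$. We will show that $S$ is homotopic to $S_F$.

If $x$ is a compact positive contraction and $v$ runs through an approximate unit of positive contractions, then $vxv\to x$. Hence eventually $x\le v+\ep$. We can therefore choose, alternately, the terms of a subsequence of an admissible sequence and even functions $f_k\in C_c(\rr,[0,1])$, equal to $1$ on $[-k,k]$, such that
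\[
u_k\le f_k(S)+2^{-k},\qquad f_k(S)\le u_{k+1}+2^{-k}.
\]
The operators $f_k(S)-u_k+2^{-k}$ are positive, and their sum over $m\le k\le n$ is at most $1-u_m+2^{2-m}$. So $b=\sum_k(f_k(S)-u_k)$ converges strictly.

Put $h(x)=\chi(x/r)\sum_k(1-f_k(x))$. This function is odd and continuous, with $0\le h(x)\le x$ for $x\ge0$ and $h(x)\to\infty$ as $x\to\infty$. We have $S_F=h(S)+\frac12\{b,F\}$, because both sides are selfadjoint and agree on $C_c(S)X$, which is a core for the right hand side. Now consider
\[
\big((1-z)\,\mathrm{id}+zh\big)(S)+\tfrac z2\{b,F\}\qquad\text{on }C([0,1],X).
\]
It is selfadjoint and regular with compact resolvent. The domain of the constant family $S$ is a core for it, also after tensoring with a representation. On this core it equals $(1-z)S+zS_F$. So the Lipschitz condition and \eqref{eq:trans} follow from the same conditions for $S$ and $S_F$.
\end{proof}

\section{The homotopy category}

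\subsection{Smoothing a framed module}
We will show that differentiability of $F$ can always be achieved. We begin with two lemmas on changing frames.

\begin{lemma}\label{l:null}
Let $X$ be framed. Let $(F_r)_{r\ge0}$ be a norm continuous path of odd selfadjoint unitaries such that $[F_r,a]$ is compact and tends to zero for each $a\in A$. Then $(X,F_0)$ is homotopic to zero. If the path is constant and commutes with all $\Phi(T)$, then the homotopy is differentiable.
\end{lemma}
\begin{proof}
Use the module $C_0([0,1),X)$ with the operator $F_{z/(1-z)}$. As weighted frame take $(\phi_kx_i,w_i)_{k,i}$, where $(\phi_k^2)$ is a locally finite, compactly supported partition of unity on $[0,1)$ with $\phi_1(0)=1$.
\end{proof}

Let $\hat X=\ell^2(\nn,X)$, with the diagonal action of $A$. For $z\in[0,1]$ we frame it by placing the vector $x_i$ in slot $n$ with the weight
\[
\frac{w_i}{1+znw_i}.
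\]
We call the result $\hat X_z$; together these form a family. The operator on $\hat X_z\ot_BY$ associated with $T$ is $\bigoplus_n\beta_n\Phi(T)$, where $\beta_n=(1+zn\Delta)^{-1}$. For $z=1$ and $x\in\sD(X)$ put
\[
N_m(x):=\max_{y=x,x^*}\big(\|\beta_m(y'-y)\|+\sup_T\|\beta_m\partial_T(y)\|\big).
\]
By compactness and tightness, $N_m(x)$ decreases to zero as $m\to\infty$. This is the point at which the weights are used.

\begin{lemma}\label{l:damp}
Let $y=(y_{mn})$ be a bounded tridiagonal matrix over $\sD(X)$ whose off-diagonal entries are compact.
\begin{enumerate}
\item If $N_{\min(m,n)}(y_{mn})\to0$, then $y\in\sD(\hat X_1)$.
\item If $N(y_{mn})\to0$, then $y$ belongs to the algebra $\sD$ of the whole family $(\hat X_z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We take for $y'$ the matrix with entries $\beta_m(y_{mn})'\beta_n^{-1}$. Then $\partial_T(y)$ has entries $\beta_m\partial_T(y_{mn})$. For $x\in\sD(X)$, the relation $x'\Delta=\Delta x$ gives
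\[
\beta_mx'\beta_n^{-1}-x=\beta_m(x'-x)+(n-m)z\Delta\beta_mx,
\]
and $\|z\Delta\beta_m\|\le1/m$. So the entries of $y'-y$ are compact, those of $\partial_T(y)$ are tight, and the norms of both tend to zero uniformly. The same applies to $y^*$.
\end{proof}

\begin{prop}\label{p:smooth}
The forgetful map $\Fr^\nabla(\A,\B)\to\Fr(\A,\B)$ is bijective.
\end{prop}
\begin{proof}
Let $(X,F)$ be a framed module. Put $e=(1+\gamma)/2$ and $e^\perp=1-e$.

\emph{Step 1: a path of projections.} Choose a cutoff sequence as in Lemma \ref{l:cutoff}. Let $(F_r)_{r\ge1}$ be the piecewise linear path through the $F_k$. The operator $\gamma F_r$ is skew-adjoint, and we define
\[
R_r=\exp\big(\tfrac\pi2\gamma F_r\big),\qquad P_r=R_reR_r^* .
\]
The path of unitaries $R_r$ is uniformly continuous. Since $F_r\equiv F$ and $(\gamma F)^2\equiv-1$, we have $R_r\equiv\gamma F$ and $P_r\equiv e^\perp$.

The operators $php$ of Lemma \ref{l:finite} are dense in $\bK(X)$. We can thus choose a piecewise linear path $\tilde P_r=e^\perp+ph_rp$, with $h_r$ a finite matrix over $\B$, such that $\|\tilde P_r-P_r\|\to0$. On each bounded interval, $N_m(\tilde P_r)\to0$ uniformly as $m\to\infty$. Hence there is a nondecreasing sequence $r_n\to\infty$ that grows so slowly that
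\begin{equation}\label{eq:slow}
r_{n+1}-r_n\to0\qquad\text{and}\qquad N_{n-1}(\tilde P_{r_n})\to0 .
\end{equation}
We let $R$, $P$ and $\tilde P$ be the diagonal operators on $\hat X$ with entries $R_{r_n}$, $P_{r_n}$ and $\tilde P_{r_n}$.

\emph{Step 2: a differentiable operator.} Let $V$ be the unilateral shift on $\hat X$. Consider the isometries $V_+=Ve+e^\perp$ and $V_-=Ve^\perp+e$. For $Q=P$ or $Q=\tilde P$, put
\begin{equation}\label{eq:W}
W(Q)=V_-^*(VQ+1-Q)=1+\big(e(V-1)+e^\perp(1-V^*)\big)(Q-e^\perp).
\end{equation}
This is the identity plus a tridiagonal matrix with compact entries. By \eqref{eq:slow} and Lemma \ref{l:damp}(1), $W(\tilde P)\in\sD(\hat X_1)$. Also $W(\tilde P)\equiv W(P)$.

Suppose that $W\in\End(\hat X)$ is unitary and commutes with $A$ modulo compact operators. It then defines a framed module
\[
[W]_z:=\Big(\hat X_z\oplus\hat X_z,\begin{pmatrix}0&W\\W^*&0\end{pmatrix}\Big),
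\]
in which the first summand is declared even and the second odd. We will show that $[W(\tilde P)]_1$ is a framed module that is homotopic to $(X,F)$.

\emph{Step 3: the homotopy.} The entries $R_{r_{n+1}}-R_{r_n}$ of $[R,V]$ are compact and tend to zero. Hence $W(P)\equiv V_-^*RV_+R^*$. For $\theta\in[0,1]$, let $R(\theta)$ be diagonal with entries $\exp(\frac\pi2\theta\gamma F_{r_n})$. Let $R^\flat(\theta)$ be the same operator with its first entry replaced by $R_{r_1}$. Both commute with $A$ modulo compact operators, because $[F_r,a]$ is compact and tends to zero. Put
\[
W_\theta=V_-^*R^\flat(\theta)V_+R(\theta)^* .
\]
The cokernel projections of $V_+$ and $V_-$ are $e$ and $e^\perp$ in the first slot, and $R_{r_1}eR_{r_1}^*\equiv e^\perp$. So $W_\theta$ is unitary modulo compact operators, and $W_1\equiv W(P)$.

The operator $W_0$ equals $V$ on $e\hat X$, and it equals $V^*$ on the slots $n\ge2$ of $e^\perp\hat X$. On the remaining copy of $e^\perp X$ it is the map $eR_{r_1}e^\perp\equiv eFe^\perp$ into the first slot. Therefore $[W_0]_0$ is a direct sum of two framed modules. The first is a compact perturbation of $(X,F)$. The second is given by a unitary that commutes with $A$ and permutes the frame vectors, preserving their weights. It is homotopic to zero by Lemma \ref{l:null}. We obtain the chain
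\begin{equation}\label{eq:chain}
[W(\tilde P)]_1\sim[W(P)]_1\sim[W(P)]_0\sim[W_1]_0\sim[W_0]_0\sim(X,F),
\end{equation}
in which compact perturbations are joined by straight lines. This proves surjectivity.

\emph{Step 4: injectivity.} Suppose first that $F\in\sD(X)$. Then $N(F_r)\to0$ by Lemma \ref{l:cutoff}, and so $N(P_r)\to0$. By Lemma \ref{l:damp}(2), $W(P)$ is differentiable on the whole family $(\hat X_z)$. The diagonal operator with entries $\gamma F_{r_n}$ lies in $\sD(\hat X_0)$, as do $V$ and $e$. Hence $W_\theta$ is a continuous path in $\sD(\hat X_0)$. Thus every homotopy in \eqref{eq:chain} is differentiable, whatever choices were made in Step 1.

Now let two differentiable framed modules be homotopic as framed modules. Families of framed modules can be concatenated: frame vectors that vanish at the junction are extended by zero, and their weights by constants. So the two modules are the end fibres of a single family. We apply Steps 1 and 2 to this family. The result is a differentiable family, and its end fibres arise from the two given modules by the same construction. By the preceding paragraph, they are differentiably homotopic to those modules.
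\end{proof}

\subsection{Nuclear correspondences and the main result}
Following Skandalis \cite{Ska}, we call a correspondence $Y$ \emph{nuclear} when the completely positive map
\begin{equation}\label{eq:coef}
A\to M_n(B),\qquad a\mapsto\big(\inn{\xi_k,a\xi_l}\big)_{k,l},
\end{equation}
is nuclear for all $\xi_1,\ldots,\xi_n\in Y$. The group $\KKn(A,B)$ is defined like $KK(A,B)$, using only nuclear modules and homotopies. We may restrict to unital actions and selfadjoint operators, by compressing with the unit of $A$ and taking real parts. If $A$ or $B$ is nuclear, then all correspondences are nuclear and $\KKn(A,B)=KK(A,B)$. The algebra $A$ is \emph{$K$-nuclear} when $1_A$ comes from $\KKn(A,A)$.

Fix a faithful unital representation of $A$ of infinite multiplicity on a separable Hilbert space $H$. Let $E=(H\oplus H)\ot B$ with the standard grading, and let $\Sigma$ be the flip of the two summands. This correspondence is nuclear. An orthonormal basis with weights $1$ is a weighted frame for it, for all $\A$ and $\B$.

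We use Kasparov's absorption theorem \cite{Kas1} in the form given in \cite{Ska}, see also \cite[Section 2]{DE1}: \emph{for every nuclear correspondence $Y$ there is an even unitary $Y\oplus E\to E$ that commutes with $A$ modulo compact operators.} An \emph{asymptotic equivalence} is a norm continuous path $(U_r)_{r\ge0}$ of even unitaries between two correspondences such that $aU_r-U_ra$ is compact and tends to zero for all $a\in A$. The first part of the next lemma is a standard argument, compare \cite{DE2}.

\begin{lemma}\label{l:asymp}
\leavevmode
\begin{enumerate}
\item For nuclear $Y$ there is an asymptotic equivalence $Y\oplus E\to E$.
\item The set $\Fr(\A,\B)$ is a group under direct sum. If $(X,F)$ is a framed module and $U_r:X\to X'$ is an asymptotic equivalence to a framed correspondence, then $(X,F)$ and $(X',U_0FU_0^*)$ are homotopic.
\end{enumerate}
\end{lemma}
\begin{proof}
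(1) Let $u:Y^\infty\oplus E\to E$ be an absorbing unitary. Let $s_n:Y\oplus Y^\infty\oplus E\to Y^\infty\oplus E$ insert the first summand into slot $n+1$. Join $s_n$ to $s_{n+1}$ by a path of scalar unitaries that act on the slots $n+1$ and $n+2$. Put $U_r=us_r(1\oplus u^*)$. For $a\in A$ the operator $h=u^*au-a$ is compact, and
\[
aU_r-U_ra=u\big(hs_r-s_r(0\oplus h)\big)(1\oplus u^*).
\]
This tends to zero, since $h$ is a limit of operators that involve only $E$ and finitely many slots.

(2) Give $X'$ the opposite grading. On $X\oplus X'$ consider the operator homotopy
\[
\begin{pmatrix}F\cos\theta&U_0^*\sin\theta\\U_0\sin\theta&-U_0FU_0^*\cos\theta\end{pmatrix},\qquad0\le\theta\le\pi/2 .
\]
Its endpoint is homotopic to zero by Lemma \ref{l:null}. The case $U_r=1$ provides inverses, and the general case then gives the second assertion.
\end{proof}

\begin{prop}\label{p:nuc}
\leavevmode
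\begin{enumerate}
\item Every class in the image of $\KKn(A,B)\to KK(A,B)$ is represented by a cycle from $\A$ to $\B$.
\item If all framed correspondences from $\A$ to $\B$ are nuclear, then the bounded transform is an additive bijection $\UKK(\A,\B)\to\KKn(A,B)$.
\end{enumerate}
\end{prop}
\begin{proof}
For a nuclear Kasparov module $(Y,G)$, choose an asymptotic equivalence $U_r:Y\oplus E\to E$ and put
\[
\sigma(Y,G)=\big[E,U_0(G\oplus\Sigma)U_0^*\big]\in\Fr(\A,\B).
\]
By Lemma \ref{l:asymp}(2) this does not depend on $U_r$. Applying Lemma \ref{l:asymp}(1) over $C([0,1],B)$ shows that it is invariant under nuclear homotopies. So $\sigma$ is defined on $\KKn(A,B)$.

The homotopies in the proof of Lemma \ref{l:asymp}(2) make sense without frames and preserve nuclearity. Hence $\sigma(Y,G)$ represents the class of $(Y,G)$. Assertion (1) now follows from Proposition \ref{p:smooth} and Lemma \ref{l:lift}.

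Under the hypothesis of (2), framed families are nuclear too. Indeed, a completely positive map into $C([0,1],M_n(B))$ with nuclear fibres is nuclear, by a partition of unity. So there is a forgetful map $\Fr(\A,\B)\to\KKn(A,B)$, and $\sigma$ is a right inverse. It is also a left inverse, because Lemmas \ref{l:asymp}(2) and \ref{l:null} give $\sigma(X,F)=[X\oplus E,F\oplus\Sigma]=[X,F]$. By Proposition \ref{p:smooth} and Lemma \ref{l:lift}, the composite
\[
\Fr^\nabla(\A,\B)\longrightarrow\UKK(\A,\B)\longrightarrow\KKn(A,B)
\]
is therefore bijective. The first map is surjective by Proposition \ref{p:lift}, so both maps are bijective.
\end{proof}

We can now prove the main result.

\begin{thm}\label{t:main}
Let $A$ and $B$ be separable unital $C^*$-algebras, one of which is nuclear. For every compact differentiable structure $\A$ on $A$ and every differentiable structure $\B$ on $B$, the bounded transform is an isomorphism
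\[
\UKK(\A,\B)\longrightarrow KK(A,B).
\]
It takes the product \eqref{eq:ours} to the Kasparov product. Consequently, the homotopy category of cycles between compact differentiable structures on nuclear algebras is equivalent to the $KK$-category of separable nuclear $C^*$-algebras.
\end{thm}
\begin{proof}
Combine Proposition \ref{p:nuc}(2) with Theorem \ref{t:cat}. The functor is essentially surjective by Example \ref{ex:free}, since every separable nuclear $C^*$-algebra is $KK$-equivalent to a unital one, \cite[Proposition 8.4.5]{Ror}.
\end{proof}

In particular, any two compact differentiable structures on a nuclear algebra are canonically isomorphic in the homotopy category.

\subsection{The product formula without weights}
The weights can be exchanged for a lower order term in the connection. As in \cite{KL2}, we allow connections to take values in $X\ot_B\End(Y)$. Ours will be densely defined, and we do not claim that they are completely bounded.

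\begin{thm}\label{t:unweighted}
Let $\alpha\in KK(A,B)$ come from $\KKn(A,B)$. Then $\alpha$ is represented by an unbounded Kasparov module $(X,S)$ over $\A$, with $X=\ell^2(I,B)$, that has the following property. For every unbounded Kasparov module $(Y,T)$ over $\B$ there is a hermitian connection $\nabla$, defined on the finitely supported sequences in $\B$, such that
\[
S\ot1+1\ot_\nabla T,
\]
on the intersection of the domains, is an unbounded Kasparov module over $\A$ that represents $\alpha\ot_B[Y,T]$. The connection differs from the trivial one by a diagonal matrix with entries in $C_0(T)\subseteq\bK(Y)$.
\end{thm}
\begin{proof}
Represent $\alpha$ by a framed module on $E$. Let $(X,F)$ be the module $[W(\tilde P)]_1$ obtained from it, and let $S=\frac12\{\Lambda,F\}$ be a lift as in Lemma \ref{l:lift}. Here $p=1$, the operator $\Lambda$ is scalar and diagonal, and slot $n$ has weight $w_n=1/(n+1)$. The algebra $A$ acts by scalar matrices that preserve the slots.

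By \eqref{eq:W}, $S$ is tridiagonal with respect to the slots. Its blocks $S_{mn}$ are finite matrices over $\B$, apart from a scalar summand in $S_{nn}$. Condition \eqref{eq:trans} reads $[w,S]=Kw$ and $Z_U=w[U,S]$ for bounded $U$. We take $U=T_k$ as in Proposition \ref{p:sum} and let $k\to\infty$. This gives
\begin{equation}\label{eq:blocks}
\|S_{n\pm1,n}\|\le c/w_n,\qquad\|\delta_T(S_{mn})\|\le c/w_n .
\end{equation}

For $z\in[0,1]$ put $\rho_n=w_n^{-2}$ and
\[
f_n(x)=w_nx+z(1-w_n)\frac{x^3}{\rho_n^2+x^2},\qquad t_z=\gamma\bigoplus_nf_n(T).
\]
Then $t_0=\gamma\Phi(T)$. For $z=1$ we have $f_n(T)=T+\omega_n$, where $\omega_n=-(1-w_n)T(1+T^2/\rho_n^2)^{-1}$ is odd, selfadjoint and compact. Thus $t_1=1\ot_\nabla T$ for the hermitian connection given by $\nabla(xb)=\gamma x\ot(\delta_T(b)+\omega_nb)$ on the basis vectors $x$ of slot $n$. By Proposition \ref{p:prod}, it suffices to show that $s+t_z$ is an unbounded Kasparov module on $C([0,1],X\ot_BY)$.

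We have $|f_n(x)|\ge w_n|x|$ and $|f_{n\pm1}-f_n|\le cw_n|f_n|$. With $g_\pm=\pm i\rho_n(T\pm i\rho_n)^{-1}$, we also have
\[
\big[T^3(\rho_n^2+T^2)^{-1},b\big]=\tfrac12\sum_\pm\big((1-g_\pm)\delta_T(b)+g_\pm\delta_T(b)(1-g_\pm)\big),
\]
and $|1-g_\pm|\le|T|/\rho_n\le w_n|f_n(T)|$. The blocks of $\gamma\{s,t_z\}$ are $(f_m-f_n)(T)S_{mn}+[f_n(T),S_{mn}]$. By \eqref{eq:blocks} there are therefore bounded adjointable operators $y_0,y_1,y_2$ with
\[
\{s,t_z\}=y_0+t_zy_1+y_2t_z
\]
as forms on the space $\mathscr E$ of finitely supported $I$-sequences in $C([0,1],\Dom T)$. Hence \eqref{eq:apriori} holds for $s+t_z$ on $\mathscr E$.

Let $\phi\in C_c^\infty(\rr)$ be real and equal to $1$ near $0$, and put $\phi_k=\phi(\Lambda/k)$. These diagonal operators have finite support and commute with $t_z$. The operators
\[
[F,\phi_k]\Lambda=[F,\phi_k\Lambda]-\phi_k[F,\Lambda]
\]
are uniformly bounded, by Fourier inversion for the function $x\phi(x)$. So $[S,\phi_k]$ is uniformly bounded.

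Now localize at a state and let $\xi$ be in the domain of the adjoint of $(s+t_z)|_{\mathscr E}$. The vectors $\phi_k\xi$ lie in that domain, are bounded in its graph norm and converge to $\xi$. They have finite support, so their entries lie in $\Dom(T)$ and they belong to the domain of the closure. Hence so does $\xi$. By the local-global principle, the closure of $(s+t_z)|_{\mathscr E}$ is selfadjoint and regular.

By \eqref{eq:apriori} its domain is contained in $\Dom(s)\cap\Dom(t_z)$. Equality holds because $s+t_z$ is symmetric on the intersection. The resolvent is compact by the first paragraph of the proof of Proposition \ref{p:prod}. Finally, $t_z$ commutes with $A$, so $s+t_z$ is Lipschitz over $\A$.
\end{proof}

\section{Obstructions}

\subsection{The weights cannot be omitted}
Let $M=\nn\cup\{\infty\}$, with the metrics $d_1(m,n)=|2^{-m}-2^{-n}|$ and $d_2(m,n)=|4^{-m}-4^{-n}|$. Let $\A=\operatorname{Lip}(M,d_1)$ and $\B=\operatorname{Lip}(M,d_2)$, as in Example \ref{ex:lip}.

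\begin{prop}\label{p:weights}
Every cycle from $\A$ to $\B$ that represents $1\in KK(C(M),C(M))$ has $\inf_iw_i=0$.
\end{prop}
\begin{proof}
Let $Y=\cc\oplus\cc$, with $C(M)$ acting by evaluation at $n$ and at $\infty$, and let $T$ be $4^n$ times the flip. Then $L(T)\le1$. The index pairing of $(Y,T)$ with the indicator function $1_n$ is $1$. By Proposition \ref{p:prod} the same holds for the product operator $D$.

Suppose that $\ep=\inf_iw_i>0$. Lemma \ref{l:phi} gives $\|t\xi\|\ge(\ep4^n-c)\|\xi\|$. By \eqref{eq:apriori}, $D$ is invertible for large $n$, with $\|D^{-1}\|\le c4^{-n}$. On the other hand $\|[D,1_n]\|\le c\|1_n\|_\A\le c2^n$. For large $n$ the operator $D-[[D,1_n],1_n]$ is thus invertible, and so is its summand $1_nD1_n$. The index pairing is then zero, which is a contradiction.
\end{proof}

\subsection{Differentiability forces nuclearity}
We call a correspondence $X$ \emph{weakly differentiable} from $\A$ to $\B$ when it has a dense subspace $\mathscr X$ such that $a\mapsto\inn{\xi,a\eta}$ is a bounded map $\A\to\B$ for all $\xi,\eta\in\mathscr X$. Framed correspondences have this property, with $\mathscr X$ the span of the $x_i\B$. So does the $C^*$-completion of any operator $*$-correspondence from $\A$ to $\B$, by the Cauchy--Schwarz inequality in the definition of \cite{BKM}. The next result thus does not depend on our notion of cycle or on any connection.

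\begin{thm}\label{t:nuc}
For all separable unital $C^*$-algebras $A$ and $B$ there are compact differentiable structures $\A$ and $\B$ such that every weakly differentiable correspondence from $\A$ to $\B$ is nuclear. For these structures,
\[
\UKK(\A,\B)\cong\KKn(A,B).
\]
\end{thm}
\begin{proof}
Let $\B$ be a free structure as in Example \ref{ex:free}, with $\kappa_j=4^{4j}$. Let $Q_m$ be the closure in $B$ of the ball of radius $m^2$ in $\B$.

\emph{Step 1.} Let $b_\nu\in B$ be the image of a word $\nu$ in the generators of $\mathcal F$. Then
\[
\sum_\nu\|b_\nu\|^{1/4}\le\sum_{l\ge0}\Big(\sum_j4^{-j}\Big)^l<\infty .
\]
So the $k$th largest of the norms $\|b_\nu\|$ is $O(k^{-4})$. The coefficient of a given word is a contractive functional on $\mathcal F$, as one sees by evaluating at the creation operators on the full Fock space. Hence there are increasing subspaces $V_k\subseteq B$, of dimension at most $k$, such that for each fixed $m$ the set $Q_m$ lies within distance $O(k^{-3})$ of $V_k$. In particular $Q_m$ is compact.

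\emph{Step 2.} Fix a dense sequence $(a_j)$ in the selfadjoint unit ball of $A$. For $J\in\nn\cup\{\infty\}$, let $\Omega(n,m,J)$ be the set of completely positive contractions $\psi:A\to M_n(B)$ such that all entries of $\psi(a_j)$ lie in $Q_m$ for $j\le J$. We claim that every $\psi\in\Omega(n,m,\infty)$ is nuclear.

Let $\phi:A\to B$ be an entry of $\psi$. It maps the selfadjoint unit ball into $Q_m$. By Auerbach's lemma there are projections $\Pi_k:B\to V_k$ of norm at most $k$, and then $\|\phi-\Pi_k\phi\|=O(k^{-2})$. The map $(\Pi_{2^{l+1}}-\Pi_{2^l})\phi$ has rank at most $2^{l+1}$ and norm $O(4^{-l})$. By Auerbach's lemma again, it is a sum of rank one maps whose norms add up to $O(2^{-l})$. Summing over $l$ and over the entries, we obtain
\[
\psi(a)=\sum_k\varphi_k(a)y_k,\qquad\varphi_k\in A^*,\quad y_k\in M_n(B),\quad\sum_k\|\varphi_k\|\|y_k\|<\infty .
\]
For every $C^*$-algebra $D$, the map $\psi\ot\mathrm{id}$ is therefore bounded from $A\ot_{\min}D$ to $M_n(B)\ot_{\max}D$. For completely positive maps this is equivalent to nuclearity, \cite[Corollary 3.8.8]{BO}.

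\emph{Step 3.} For each $m$ there is $J_m\in\nn$ with the following property: for all $n\le m$ and $\psi\in\Omega(n,m,J_m)$ there is $\psi'\in\Omega(n,m,\infty)$ such that
\[
\|\psi(a_j)-\psi'(a_j)\|<1/m\qquad\text{for }j\le m .
\]
Otherwise there is a fixed $n$ and a sequence of counterexamples $\psi_J\in\Omega(n,m,J)$ with $J\to\infty$. Since $Q_m$ is compact, a subsequence converges at every $a_j$, and hence everywhere. Its limit lies in $\Omega(n,m,\infty)$, which is a contradiction.

We may assume $0=J_0<J_1<\cdots$. Put $\kappa_j=m+1$ for $J_{m-1}<j\le J_m$, and let $\A=\A_\kappa$. Then $\|a_j\|_\A\le m+1$ for $j\le J_m$.

\emph{Step 4.} Let $X$ be weakly differentiable, and let $\psi$ be the map \eqref{eq:coef} for vectors in $\mathscr X$, scaled to be a contraction. For $j\le J_m$ the entries of $\psi(a_j)$ have norm at most $c(m+1)$ in $\B$. So $\psi\in\Omega(n,m,J_m)$ for all large $m$. By Steps 2 and 3, $\psi$ is a pointwise limit of nuclear completely positive contractions, and hence nuclear. Since $\mathscr X$ is dense, $X$ is nuclear. The last assertion follows from Proposition \ref{p:nuc}(2).
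\end{proof}

\begin{cor}
For $\alpha\in KK(A,B)$ the following are equivalent:
\begin{enumerate}
\item $\alpha$ comes from $\KKn(A,B)$;
\item for all compact $\A$ and all $\B$, the class $\alpha$ is represented by a cycle from $\A$ to $\B$;
\item for all compact $\A$ and all compact $\B$, the class $\alpha$ is represented by a Kasparov module on a weakly differentiable correspondence.
\end{enumerate}
In particular, $1_A$ is represented by a cycle between any two compact differentiable structures on $A$ if and only if $A$ is $K$-nuclear.
\end{cor}
\begin{proof}
Proposition \ref{p:nuc}(1) gives (1)$\Rightarrow$(2), the implication (2)$\Rightarrow$(3) is clear, and Theorem \ref{t:nuc} gives (3)$\Rightarrow$(1).
\end{proof}

Skandalis proved that $C^*_r(\Gamma)$ is not $K$-nuclear when $\Gamma$ is a cocompact lattice in $Sp(n,1)$ with $n\ge2$, \cite{Ska}. This algebra therefore has two compact differentiable structures such that no operator $*$-correspondence from the first to the second carries the identity class. For such algebras, a description of $KK$ by operator $*$-correspondences must either restrict the differentiable structures or allow them to change.

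\begin{thebibliography}{DWW}

\bibitem[Arv]{Arv} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. 44 (1977), 329--355.

\bibitem[BJ]{BJ} S. Baaj and P. Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris 296 (1983), 875--878.

\bibitem[Bla]{Bla} B. Blackadar, \emph{$K$-theory for operator algebras}, second edition, Cambridge University Press, 1998.

\bibitem[BKM]{BKM} D. Blecher, J. Kaad and B. Mesland, \emph{Operator $*$-correspondences in analysis and geometry}, Proc. London Math. Soc. 117 (2018), 303--344.

\bibitem[BMS]{BMS} S. Brain, B. Mesland and W. D. van Suijlekom, \emph{Gauge theory for spectral triples and the unbounded Kasparov product}, J. Noncommut. Geom. 10 (2016), 135--206.

\bibitem[BO]{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, American Mathematical Society, 2008.

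\bibitem[Con]{Con} A. Connes, \emph{Gravity coupled with matter and the foundation of non-commutative geometry}, Comm. Math. Phys. 182 (1996), 155--176.

\bibitem[CS]{CS} A. Connes and G. Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. 20 (1984), 1139--1183.

\bibitem[DE1]{DE1} M. Dadarlat and S. Eilers, \emph{On the classification of nuclear $C^*$-algebras}, Proc. London Math. Soc. 85 (2002), 168--210.

\bibitem[DE2]{DE2} M. Dadarlat and S. Eilers, \emph{Asymptotic unitary equivalence in $KK$-theory}, $K$-Theory 23 (2001), 305--322.

\bibitem[DWW]{DWW} M. Dadarlat, R. Willett and J. Wu, \emph{Localization $C^*$-algebras and $K$-theoretic duality}, Ann. $K$-Theory 3 (2018), 615--630.

\bibitem[DGM]{DGM} R. J. Deeley, M. Goffeng and B. Mesland, \emph{Bordisms and unbounded $KK$-theory}, arXiv:2603.26450.

\bibitem[Dun]{vdD} K. van den Dungen, \emph{Localisations of half-closed modules and the unbounded Kasparov product}, arXiv:2006.10616.

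\bibitem[DM]{DM} K. van den Dungen and B. Mesland, \emph{Homotopy equivalence in unbounded $KK$-theory}, Ann. $K$-Theory 5 (2020), 501--537.

\bibitem[Gre]{Gre} M. Grensing, \emph{A note on Kasparov products}, arXiv:1103.6244.

\bibitem[HLS]{HLS} R. H{\o}egh-Krohn, M. B. Landstad and E. St{\o}rmer, \emph{Compact ergodic groups of automorphisms}, Ann. of Math. 114 (1981), 75--86.

\bibitem[Iva]{Iva} N. P. Ivankov, \emph{Noncommutative Fr\'echet spaces and unbounded bivariant $K$-theory}, arXiv:1103.4528.

\bibitem[Ka1]{Ka1} J. Kaad, \emph{The unbounded Kasparov product by a differentiable module}, arXiv:1509.09063.

\bibitem[Ka2]{Ka2} J. Kaad, \emph{Morita invariance of unbounded bivariant $K$-theory}, arXiv:1612.08405.

\bibitem[Ka3]{Ka3} J. Kaad, \emph{On the unbounded picture of $KK$-theory}, SIGMA 16 (2020), 082.

\bibitem[KL1]{KL1} J. Kaad and M. Lesch, \emph{A local global principle for regular operators in Hilbert $C^*$-modules}, J. Funct. Anal. 262 (2012), 4540--4569.

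\bibitem[KL2]{KL2} J. Kaad and M. Lesch, \emph{Spectral flow and the unbounded Kasparov product}, Adv. Math. 248 (2013), 495--530.

\bibitem[Kas1]{Kas1} G. G. Kasparov, \emph{Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory 4 (1980), 133--150.

\bibitem[Kas2]{Kas2} G. G. Kasparov, \emph{The operator $K$-functor and extensions of $C^*$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 571--636.

\bibitem[Kuc]{Kuc} D. Kucerovsky, \emph{The $KK$-product of unbounded modules}, $K$-Theory 11 (1997), 17--34.

\bibitem[LM]{LM} M. Lesch and B. Mesland, \emph{Sums of regular self-adjoint operators in Hilbert-$C^*$-modules}, J. Math. Anal. Appl. 472 (2019), 947--980.

\bibitem[Mes]{Mes} B. Mesland, \emph{Unbounded bivariant $K$-theory and correspondences in noncommutative geometry}, J. Reine Angew. Math. 691 (2014), 101--172.

\bibitem[MR]{MR} B. Mesland and A. Rennie, \emph{Nonunital spectral triples and metric completeness in unbounded $KK$-theory}, J. Funct. Anal. 271 (2016), 2460--2538.

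\bibitem[Pie]{Pie} F. Pierrot, \emph{Op\'erateurs r\'eguliers dans les $C^*$-modules et structure des $C^*$-alg\`ebres de groupes de Lie semisimples complexes simplement connexes}, J. Lie Theory 16 (2006), 651--689.

\bibitem[Rie]{Rie} M. A. Rieffel, \emph{Metrics on states from actions of compact groups}, Doc. Math. 3 (1998), 215--229.

\bibitem[R{\o}r]{Ror} M. R{\o}rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci. 126, Springer, 2002.

\bibitem[Ska]{Ska} G. Skandalis, \emph{Une notion de nucl\'earit\'e en $K$-th\'eorie (d'apr\`es J. Cuntz)}, $K$-Theory 1 (1988), 549--573.

\bibitem[WY]{WY} R. Willett and G. Yu, \emph{Controlled $KK$-theory and a Milnor exact sequence}, arXiv:2011.10906.

\end{thebibliography}
\end{document}
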